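\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\PP}{\textsc{Permutation Pattern}}

\title{Finding small patterns in permutations by repeated halving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guillemot and Marx proved that one can decide in time $2^{O(\ell^2\log\ell)}\cdot n$ whether a permutation $\pi$ of length $n$ contains a pattern $\sigma$ of length $\ell$. We give a short, self-contained proof of their theorem.

The algorithm is a single loop. It cuts a point set greedily into strips with a bounded number of points, replaces each nonempty cell by one point, and rebuilds one table. Either the number of points is halved, or $\sigma$ is present. No width measure, merge sequence, or dynamic data structure is needed.
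\end{abstract}

\section{Introduction}

Write a permutation $\pi$ of $[n]=\{1,\dots,n\}$ as the sequence $\pi(1)\dots\pi(n)$. It \emph{contains} a permutation $\sigma$ of $[\ell]$ if some $\ell$ of its entries, read from left to right, compare with one another exactly as $\sigma(1),\dots,\sigma(\ell)$ do, and it \emph{avoids} $\sigma$ otherwise. Thus $426153$ contains $312$, as the entries $6,1,5$ show, but it avoids $123$.

Avoiding a fixed pattern is a strong restriction. Marcus and Tardos~\cite{MT} proved the conjecture of F\"uredi and Hajnal~\cite{FH} that an $m\times m$ zero-one matrix avoiding $\sigma$ has $O(m)$ ones. By a reduction of Klazar~\cite{Klazar}, this also settled the Stanley--Wilf conjecture on the number of permutations avoiding $\sigma$.

The problem of deciding whether $\pi$ contains $\sigma$ is called \PP. It is $\mathsf{NP}$-hard~\cite{BBL}, and it can be solved in time $n^{\ell/4+o(\ell)}$~\cite{BKM}. Guillemot and Marx~\cite{GM} showed that the pattern length can be removed from the exponent of $n$ altogether. The purpose of this paper is to give a simpler proof of their result.

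\begin{theorem}[Guillemot and Marx]\label{th:main}
There is a deterministic algorithm for \PP\ with running time $2^{O(\ell^2\log\ell)}\cdot n$, where $\ell$ and $n$ are the lengths of $\sigma$ and $\pi$.
\end{theorem}

The proof in~\cite{GM} merges the points of $\pi$ into rectangles, two at a time, and then runs a dynamic program along the $n-1$ merges. Each merge may cost only constant amortized time, so everything has to be updated locally. Much of the proof serves this end. It maintains a rectangle family and a gridding tied together by five invariants, cross-linked lists of rows, columns and cells, and a changing visibility graph together with its connected subsets and their subproblems.

We avoid local updates entirely. View $\pi$ as a set of points in the plane, and fix a number $d$ depending only on $\ell$. One \emph{round} cuts the current point set greedily into vertical strips of at most $d$ points, does the same horizontally, and replaces each nonempty cell by a single point (Figure~\ref{fig:round}). Two statements about a round give Theorem~\ref{th:main}.
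\begin{itemize}
\item[(1)] A round at least halves the number of points, unless $\pi$ contains $\sigma$ (Theorem~\ref{th:halve}).
\item[(2)] If we know in which ways parts of $\sigma$ can be placed on the old points, then we can compute the same information for the new points in time linear in the number of old points (Theorem~\ref{th:table}).
\end{itemize}
The sizes decrease geometrically, so we can afford to recompute everything in every round.

What keeps both proofs short is that a strip is limited by the number of \emph{old} points in it. This one condition does three jobs. It guarantees that the next round can be performed, so that rows and columns can be cut independently of each other. It can be met with few strips, which gives (1). Finally, it bounds the number of cases to be examined in (2).

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.28]
\draw[step=4] (0,0) grid (12,12);
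\foreach \x/\y in {1/2,2/7,3/4,4/5,5/10,6/1,7/12,8/3,9/8,10/11,11/6,12/9}
  \fill (\x-0.5,\y-0.5) circle (0.22);
\draw[->] (14,6) -- node[above] {$\rho$} (18,6);
\begin{scope}[shift={(20,3)}]
\draw[step=2] (0,0) grid (6,6);
\foreach \x/\y in {1/1,1/2,2/1,2/3,3/2,3/3}
  \fill (2*\x-1,2*\y-1) circle (0.22);
\end{scope}
\end{tikzpicture}
\caption{One round with $d=4$. Strips become rows and columns, and nonempty cells become points. Points may share a row or a column afterwards.}\label{fig:round}
\end{figure}

Several ideas come from earlier work. We keep the strategy of Guillemot and Marx: either the Marcus--Tardos bound certifies that $\sigma$ occurs, or the input can be coarsened with bounded degree. We also keep their insight that only connected partial solutions have to be stored; Lemma~\ref{lem:glue} plays the role of their compatibility test. Their decomposition later grew into twin-width~\cite{TWI}, where first-order model checking gives another linear-time algorithm, with a much worse dependence on $\ell$, and where their dynamic program has been adapted to graphs~\cite{TWIII}. Divisions of a matrix with few nonempty cells in each row and column are built one merge at a time in~\cite{BKO,KO}. Contraction sequences of logarithmic length were obtained for graphs of bounded twin-width in~\cite{TWII}. Closest to (1) is a step in the work of D\"urr et al.~\cite{DMWY} on search trees: they cut a pattern-avoiding permutation into equal blocks, keep one point of each occupied block, and apply the Marcus--Tardos bound to obtain a smaller instance. Our contribution is to organize the whole pattern matching algorithm into rounds of this kind, so that the decomposition and its maintenance disappear. We do not reprove the structural results of~\cite{GM} on width.

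The only combinatorial tool is the Marcus--Tardos bound, and we include its proof. If $c$ is the constant in that bound, then our algorithm runs in time $(c\ell)^{O(\ell)}\cdot n$. The original value $c=2^{O(\ell\log\ell)}$ gives Theorem~\ref{th:main}. Fox~\cite{Fox} showed that one can take $c=2^{O(\ell)}$, and with his constant the same algorithm attains his running time $2^{O(\ell^2)}\cdot n$.

Section~\ref{sec:def} fixes the notation. Section~\ref{sec:halve} proves (1). Section~\ref{sec:solve} proves (2) and Theorem~\ref{th:main}. Appendix~\ref{sec:mt} contains the proof of the Marcus--Tardos bound.

\section{Definitions}\label{sec:def}

A \emph{point} is a pair $u=(u_1,u_2)$ of positive integers, and all point sets are finite. A \emph{line} is a column (all points with a given first coordinate) or a row (all points with a given second coordinate). We identify a permutation $\pi$ with the point set $\{(i,\pi(i)) : i\in[n]\}$, in which no two points share a line. The pattern $\sigma$ is treated in the same way, and we assume $\ell\ge2$. The index $\alpha$ always ranges over $\{1,2\}$.

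An \emph{embedding} of $S\subseteq\sigma$ into a point set $M$ is a map $\phi:S\to M$ such that $p_\alpha<q_\alpha$ implies $\phi(p)_\alpha<\phi(q)_\alpha$ for all $p,q\in S$. The set $M$ \emph{contains} $\sigma$ if $\sigma$ has an embedding into $M$, and \emph{avoids} $\sigma$ otherwise. For permutations, this is the notion from the introduction.

A map $\rho$ between point sets is \emph{monotone} if $u_\alpha\le v_\alpha$ implies $\rho(u)_\alpha\le\rho(v)_\alpha$ for all $u,v$, or equivalently, if
\begin{equation}\label{eq:reflect}
\rho(u)_\alpha<\rho(v)_\alpha \quad\Longrightarrow\quad u_\alpha<v_\alpha. \tag{$*$}
\end{equation}
Embeddings are monotone, and so are compositions of monotone maps. A \emph{contraction} is a monotone surjection $\rho:M\to M'$. For each line meeting $M'$, the points of $M$ that are mapped into it form a \emph{strip} of $\rho$. Thus each point of $M$ lies in one vertical and one horizontal strip.

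\begin{proposition}\label{p:lift}
If $\rho:M\to M'$ is a contraction and $M'$ contains $\sigma$, then $M$ contains $\sigma$.
\end{proposition}
\begin{proof}
Replace each point used by the embedding by one of its preimages, and apply~\eqref{eq:reflect}.
\end{proof}

A set $M\subseteq[a]\times[b]$ is \emph{$d$-thin} if each of these $a$ columns and $b$ rows holds at least one and at most $d$ points of $M$. Every permutation is $d$-thin. We work in the usual RAM model and store a $d$-thin set as a list of points. Its coordinates are at most $|M|$, so bucket sorting takes time $O(|M|)$.

\section{Finding contractions}\label{sec:halve}

From now on, let $c=4\ell(2\ell^2)^{\ell+2}$ and $d=6c$; both are $2^{O(\ell\log\ell)}$. This section describes the geometric half of a round.

\begin{theorem}\label{th:halve}
Given a $d$-thin set $M$ with $|M|\ge2$, one can compute in time $O(|M|)$ a contraction $\rho:M\to M'$, together with lists of the points in its strips, such that
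\begin{itemize}
\item[(i)] every strip of $\rho$ has at most $d$ points, and $M'$ is $d$-thin;
\item[(ii)] if $M$ avoids $\sigma$, then $|M'|\le|M|/2$.
\end{itemize}
\end{theorem}

Part (ii) rests on the following inequality, which is proved in Appendix~\ref{sec:mt}. Nothing else about the value of $c$ is used in the proof of correctness.

\begin{theorem}[Marcus and Tardos~\cite{MT}]\label{th:mt}
If $M\subseteq[m]\times[m]$ avoids $\sigma$, then $|M|\le cm$.
\end{theorem}

\begin{proof}[Proof (of Theorem~\ref{th:halve})]
Scan the columns from left to right. Add each column to the current vertical strip if the strip then has at most $d$ points of $M$, and otherwise start a new strip with this column. Form horizontal strips from the rows of $M$ in the same way. Let $\rho(u)=(x,y)$ if $u$ is in the $x$th vertical and the $y$th horizontal strip, and let $M'=\rho(M)$. This is a contraction. Bucket sorting lists the points of each line and each strip, and finds the points with equal images, in time $O(|M|)$.

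A single line of $M$ has at most $d$ points, so every strip has between $1$ and $d$ points. The lines of $M'$ are the images of the strips, and (i) follows.

If $|M|\le d$, then $|M'|=1$ and (ii) holds. Suppose that $|M|>d$, and let $m$ be the number of vertical strips or of horizontal strips, whichever is larger. By the greedy rule, two consecutive strips together have more than $d$ points. Hence $\lfloor m/2\rfloor d\le|M|$, and so $m\le 2|M|/d+1<3|M|/d$. If $M$ avoids $\sigma$, then so does $M'\subseteq[m]\times[m]$ by Proposition~\ref{p:lift}, and Theorem~\ref{th:mt} gives
\[
|M'|\le cm<3c|M|/d=|M|/2. \qedhere
\]
\end{proof}

\section{Solving Permutation Pattern in rounds}\label{sec:solve}

Let $\tau:\pi\to M$ be a contraction. In the algorithm, $\tau$ is the composition of the contractions performed so far; it is needed only for the analysis. A \emph{placement} in $M$ is any map $f:S\to M$ with $\emptyset\ne S\subseteq\sigma$. It \emph{uses} the points of $f(S)$, and it is \emph{realizable} if $f=\tau\circ\phi$ for some embedding $\phi$ of $S$ into $\pi$.

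Define a graph on $S$ by joining distinct $p,q$ whenever $f(p)$ and $f(q)$ lie on a common line; this includes the case $f(p)=f(q)$. We call $f$ \emph{connected} if this graph is connected. The \emph{components} of $f$ are its restrictions to the connected components of the graph.

Let $B=(2d\ell^2)^\ell$. A \emph{table} for $\tau$ has, for each $u\in M$, an unsorted list $T(u)$ of length at most $dB$ whose entries are exactly the realizable connected placements that use $u$. Repetitions are allowed. The second half of a round carries the table across a contraction.

\begin{theorem}\label{th:table}
Suppose that we are given a table for $\tau:\pi\to M$ and a contraction $\rho:M\to M'$, with its strips listed and each of size at most $d$. Then a table for $\rho\circ\tau$ can be computed in time $(d\ell)^{O(\ell)}\cdot|M|$.
\end{theorem}

We first deduce the main theorem. Algorithm~\ref{alg:find} shows the entire procedure; lines~\ref{l:from}--\ref{l:to} are the computation promised by Theorem~\ref{th:table}.

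\begin{algorithm}[t]
\caption{$\textsc{HalveAndMatch}(\sigma,\pi)$}\label{alg:find}
\begin{algorithmic}[1]
\STATE $M:=\pi$; for each $u\in M$, let $T(u)$ list the $\ell$ placements $\{p\}\to\{u\}$ with $p\in\sigma$
\WHILE{$|M|>1$}
\STATE compute $\rho:M\to M'$ by Theorem~\ref{th:halve}
\STATE \textbf{if} $|M'|>|M|/2$ \textbf{then return} ``yes''\label{l:dense}
\STATE let $T'(u')$ be empty for each $u'\in M'$\label{l:from}
\FOR{each $u\in M$ and each placement $g$ in $M$ that uses $u$ and has $\rho\circ g$ connected}\label{l:enum}
\STATE \textbf{if} $g$ is monotone and all its components are in $T$ \textbf{then} append $\rho\circ g$ to $T'(\rho(u))$\label{l:test}
\ENDFOR\label{l:to}
\STATE $M:=M'$; $T:=T'$
\ENDWHILE
\STATE \textbf{return} ``yes'' if $T$ has an entry with domain $\sigma$, and ``no'' otherwise
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof (of Theorem~\ref{th:main})]
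We claim that whenever the loop condition is tested, $M$ is $d$-thin and $T$ is a table for a contraction $\tau:\pi\to M$. Initially, $\tau$ is the identity. No two points of $\pi$ share a line, so a connected placement is constant, and a constant map is an embedding exactly when its domain is a single point. Thus the initial table is correct. Theorems~\ref{th:halve}(i) and~\ref{th:table} show that each round preserves the claim.

If the algorithm stops in line~\ref{l:dense}, then $M$ contains $\sigma$ by Theorem~\ref{th:halve}(ii), and so does $\pi$ by Proposition~\ref{p:lift}. Otherwise it ends with $|M|=1$. There is then just one placement with domain $\sigma$. It is connected, and it is realizable if and only if $\pi$ contains $\sigma$. In both cases the answer is correct.

A round takes time $(d\ell)^{O(\ell)}\cdot|M|$, and the values of $|M|$ add up to at most $n+n/2+\dots\le2n$. The total is $(d\ell)^{O(\ell)}\cdot n=2^{O(\ell^2\log\ell)}\cdot n$.
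\end{proof}

It remains to prove Theorem~\ref{th:table}. The following lemma explains why it is enough to store connected placements.

\begin{lemma}\label{lem:glue}
A placement $f:S\to M$ is realizable if and only if it is monotone and all its components are realizable.
\end{lemma}
\begin{proof}
If $f=\tau\circ\phi$ for an embedding $\phi$, then $f$ is monotone, and the restrictions of $\phi$ realize its components.

Conversely, choose an embedding realizing each component, and let $\phi:S\to\pi$ be their union, so that $f=\tau\circ\phi$. Let $p,q\in S$ with $p_\alpha<q_\alpha$. We must show that $\phi(p)_\alpha<\phi(q)_\alpha$. This is true if $p$ and $q$ are in the same component. If they are not, then $f(p)$ and $f(q)$ share no line, so monotonicity gives $f(p)_\alpha<f(q)_\alpha$. Now apply~\eqref{eq:reflect} to $\tau$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{th:table})]
Run lines~\ref{l:from}--\ref{l:to} of Algorithm~\ref{alg:find}.

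\textbf{Correctness.} By Lemma~\ref{lem:glue}, the test in line~\ref{l:test} succeeds exactly when $g$ is realizable. By definition, a placement $f$ in $M'$ is realizable if and only if $f=\rho\circ\tau\circ\phi$ for an embedding $\phi$, that is, if and only if $f=\rho\circ g$ for a realizable placement $g$ in $M$. Moreover, $\rho\circ g$ uses $u'$ if and only if $g$ uses some $u$ with $\rho(u)=u'$. Hence the entries of $T'(u')$ are exactly the realizable connected placements that use $u'$.

\textbf{Implementation.} For a fixed $u$, we generate the placements of line~\ref{l:enum} as follows. Start by sending one point of $\sigma$ to $u$. Then, any number of times, send a further point of $\sigma$ to a point of $M$ that shares a strip with a point already used. Two points of $M$ share a strip exactly when their images share a line, so $\rho\circ g$ is connected for every $g$ obtained in this way. Every required $g$ is obtained, because a connected graph can be ordered, starting from any vertex, so that each later vertex has an earlier neighbor.

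There are $\ell$ ways to start, and at most $\ell\cdot2\ell d$ ways to make each of the at most $\ell-1$ extensions. Trying all of them produces at most $\ell^2(2d\ell^2)^{\ell-1}\le B$ placements, counted with repetitions. A point $u'\in M'$ has at most $d$ preimages, since they lie in one strip. Therefore $T'(u')$ has length at most $dB$, as required.

A placement is stored as an array of $\ell$ pointers. Generating $g$, checking that it is monotone, and finding its components take time $\ell^{O(1)}$. To look up a component, we scan the list $T(v)$ for any one point $v$ that it uses, which takes time $O(\ell dB)$. The total time is $\ell^{O(1)}dB^2\cdot|M|=(d\ell)^{O(\ell)}\cdot|M|$.
\end{proof}

We remark that an occurrence of $\sigma$, if there is one, can be found within the same time bound by a standard self-reduction. While $\pi$ has more than $\ell$ points, split them into $\ell+1$ groups of nearly equal size. Some group can be deleted without destroying all occurrences, and $\ell+1$ calls to Algorithm~\ref{alg:find} find such a group. Each deletion removes at least a $1/(2\ell+2)$ fraction of the points, so the running time grows only by a factor $O(\ell^2)$.

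\appendix
\section{Proof of Theorem~\ref{th:mt}}\label{sec:mt}

This is the argument of Marcus and Tardos~\cite{MT}, with constants chosen for brevity. Let $e(m)$ be the largest size of a subset of $[m]\times[m]$ that avoids $\sigma$. Put $t=2\ell^2$ and $k=4\ell t^{\ell+1}$, so that $c=kt$.

Let $M\subseteq[tm]\times[tm]$ avoid $\sigma$, and cut this square into $m^2$ blocks of size $t\times t$. Sending each point of $M$ to the position of its block is a contraction, so at most $e(m)$ blocks meet $M$, by Proposition~\ref{p:lift}. Call a block \emph{wide} if its points of $M$ occupy at least $\ell$ columns, and \emph{tall} if they occupy at least $\ell$ rows.

No $\ell$ blocks can all have points of $M$ in the same $\ell$ columns $x_1<\dots<x_\ell$. Otherwise we could embed $\sigma$ by sending $(i,\sigma(i))$ to a point in column $x_i$ of the $\sigma(i)$th lowest of these blocks. Each of the $m$ columns of blocks therefore has at most $(\ell-1)\binom{t}{\ell}\le\ell t^\ell$ wide blocks. In the same way, each row of blocks has at most $\ell t^\ell$ tall blocks. A wide or tall block has at most $t^2$ points of $M$, and any other block has fewer than $\ell^2$. Consequently,
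\[
e(tm)\le \ell^2e(m)+2m\cdot\ell t^{\ell}\cdot t^2=\frac t2\bigl(e(m)+km\bigr).
\]
Since $e(1)\le k$, induction gives $e(m)\le km$ whenever $m$ is a power of $t$. For arbitrary $m$, there is a power of $t$ between $m$ and $tm$, and $e$ is nondecreasing. Hence $e(m)\le ktm=cm$. \qed

\end{document}
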